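\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wlim}{\omega\text{-}\!\lim_{u\to\infty}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of the Hochschild Character Formula\\
for Semifinite Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Connes' formula for the Hochschild class of the Chern
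character of a $(p,\infty)$-summable semifinite spectral triple. It applies to
every integer $p\geq1$ and every Dixmier trace, and $\D$ need not be
invertible. The commutators $[F,a]$ are exchanged for $[\D,a]$ one at a time,
by integration by parts. Only one quantum derivative is required, whatever the
value of $p$.
\end{abstract}

\section{Introduction}

The Chern character of a spectral triple is built from the commutators $[F,a]$,
where $F$ is the phase of $\D$. Connes' character formula
\cite[IV.2.$\gamma$]{C} computes its value on a Hochschild cycle as a Dixmier
trace of the commutators $[\D,a]$. Carey, Phillips, Rennie and Sukochev
\cite{CPRS} formulated this theorem for all $(p,\infty)$-summable semifinite
spectral triples with $\max\{2,p-2\}$ quantum derivatives, and left open whether
that much smoothness is needed.

Our purpose is to give an elementary proof of their theorem. It rests on one
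observation. Take the trace of a product of commutators against a cutoff
$f(|\D|)$. On a Hochschild cycle we can integrate by parts, undoing any one
commutator and differentiating the cutoff instead. If the commutator was
$[\D,a]$, the result involves $\D f'(|\D|)$; if it was $[F,a]$, the result
involves $Ff'(|\D|)$. Since $\D=F|\D|$, we can therefore exchange one $[F,a]$
for $[\D,a]$, provided we divide $f'(x)$ by $x$. After $p$ exchanges the Chern
character has become the local formula. The cutoffs can be taken to be
polynomials in a resolvent, and then every error term is controlled by
H\"older's inequality.

Section \ref{BM} contains the definitions and two lemmas: the integration by
parts, and a way of recognising a Dixmier trace from a cutoff. The main result
is stated in Subsection \ref{statement} and compared with earlier work in
Subsection \ref{earlier}. The rest of Section \ref{MR} proves it using two
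quantum derivatives, which already gives the theorem of \cite{CPRS}. The
Appendix shows that one derivative is enough. The only results used without
proof are the standard properties of singular values and Dixmier traces
listed in Subsections \ref{triples} and \ref{dixmier}.

\section{Background and Preliminary Lemmas}\label{BM}

\subsection{Spectral Triples}\label{triples}

Let $\NN$ be a von Neumann algebra on a Hilbert space $\HH$, with a faithful
normal semifinite trace $\tau$.

\begin{definition}
A (semifinite) \emph{spectral triple} $(\A,\HH,\D)$ consists of a $*$-algebra
$\A\subset\NN$ and a self-adjoint operator $\D$ affiliated to $\NN$, with
$\tau$-compact resolvent, such that each $a\in\A$ preserves $\dom\D$ and
$[\D,a]$ extends to an element of $\NN$. An \emph{even} triple also has a
self-adjoint unitary $\Gamma\in\NN$ commuting with $\A$ and anticommuting with
$\D$. For an \emph{odd} triple we put $\Gamma=1$.
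\end{definition}

Throughout we write
\[
\Lambda=(1+\D^2)^{1/2},\qquad \delta(T)=[\Lambda,T].
\]
The domain of the derivation $\delta$ is the algebra of those $T\in\NN$ which
preserve $\dom\D$ and for which $[\Lambda,T]$ extends to an element of $\NN$.
The triple is $QC^k$ if $a$ and $[\D,a]$ belong to $\dom\delta^k$ for all
$a\in\A$. Using $|\D|$ in place of $\Lambda$ gives the same condition, because
$\Lambda-|\D|$ lies in $\NN$ and commutes with $\Lambda$. All triples below are
at least $QC^1$.

\subsubsection{Summability}

Let $\mu_s(T)$, $s>0$, be the generalised singular values of $T\in\NN$, and put
$\sigma_u(T)=\int_0^u\mu_s(T)\,ds$. For $1\leq q<\infty$, $\LL^q$ is the ideal
of $T\in\NN$ with $\|T\|_q=\tau(|T|^q)^{1/q}<\infty$, and $\LL^\infty=\NN$. We
use H\"older's inequality and the following facts from \cite{FK}.
\begin{itemize}
\item If $0\leq S\leq T$ then $\mu_s(S)\leq\mu_s(T)$. Also
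$\mu_s(X^*X)=\mu_s(XX^*)$ for all $X\in\NN$.
\item If $T\geq0$ then $\tau(T)=\int_0^\infty\mu_s(T)\,ds$, and
$\mu_s(h(T))=h(\mu_s(T))$ for continuous increasing $h$ with $h(0)=0$.
\item $\|ST\|_1\leq\int_0^\infty\mu_s(S)\mu_s(T)\,ds$.
\end{itemize}

The ideal $\LL^{(1,\infty)}$ consists of the $T\in\NN$ with
$\sigma_u(T)=O(\log u)$ as $u\to\infty$. Since $s\mu_s\leq\sigma_s$, its
elements satisfy
\begin{equation}\label{decay}
\mu_s(T)\leq C\,\frac{\log s}{s},\qquad s\geq3.
\end{equation}
A triple is \emph{$(1,\infty)$-summable} if $\Lambda^{-1}\in\LL^{(1,\infty)}$.
For $p>1$ it is \emph{$(p,\infty)$-summable} if
$\mu_s(\Lambda^{-1})=O(s^{-1/p})$. In either case
\begin{equation}\label{summ}
\Lambda^{-p}\in\LL^{(1,\infty)},\qquad\text{and hence}\qquad
\Lambda^{-1}\in\LL^q\ \text{ for all } q>p.
\end{equation}
This is all that we shall use about summability. From now on $p\geq1$ is an
integer and the triple is $(p,\infty)$-summable.

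\subsection{Hochschild Cycles and the Chern Character}\label{chern}

The Hochschild coboundary of an $n$-linear functional $\theta$ on $\A$ is
\[
(b\theta)(a_0,\dots,a_n)=\sum_{k=0}^{n-1}(-1)^k
\theta(a_0,\dots,a_ka_{k+1},\dots,a_n)+(-1)^n\theta(a_na_0,a_1,\dots,a_{n-1}).
\]
It is the transpose of the Hochschild boundary $b$ on tensors. A
\emph{Hochschild $p$-cycle} is a finite sum $c=\sum a_0\otimes\cdots\otimes a_p$
with $bc=0$, so that $\la b\theta,c\ra=0$ for every $p$-linear $\theta$. We
suppress the summation index. Coboundaries will be computed from the identity
\begin{equation}\label{leibniz}
x_1\,dx_2\cdots dx_{n+1}
+\sum_{k=1}^n(-1)^k\,dx_1\cdots d(x_kx_{k+1})\cdots dx_{n+1}
=(-1)^n\,dx_1\cdots dx_n\,x_{n+1}.
\end{equation}
This holds for any derivation $d$, since the sum telescopes by the Leibniz rule.

\begin{definition}
A \emph{phase} of $(\A,\HH,\D)$ is an operator $F\in\NN$ such that $F^2=1$, $F$
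commutes with $\Lambda$, $F$ anticommutes with $\Gamma$ if the triple is even,
and $E:=\D-F\Lambda$ extends to an element of $\NN$.
\end{definition}

If $\D$ is invertible then $\D|\D|^{-1}$ is a phase. In general we pass to the
\emph{double}. This is the triple on $\HH\oplus\HH$, relative to $M_2(\NN)$,
with operator $\D\oplus(-\D)$, with $a\in\A$ acting as $a\oplus0$, and with
grading $\Gamma\oplus(-\Gamma)$ in the even case. It has the same smoothness and
summability as the original triple, and for each $m>0$ it has the phase
\[
F_m=\begin{pmatrix}\D&m\\ m&-\D\end{pmatrix}(m^2+\D^2)^{-1/2},
\]
because $\Lambda-(m^2+\D^2)^{1/2}$ is bounded.

For any phase $F$ we have $[F,a]\Lambda=[F\Lambda,a]-F\delta(a)$ on $\dom\D$.
Therefore
\begin{equation}\label{Fa}
[F,a]=\big([\D,a]-[E,a]-F\delta(a)\big)\Lambda^{-1}\in\LL^{p+1}.
\end{equation}
As usual, $p$ is taken to have the parity of the triple, so that
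$\Gamma F=(-1)^{p-1}F\Gamma$. (The opposite parity is discussed in the
Appendix.) Since $F$ anticommutes with every $[F,a]$, the operator
$T=\Gamma a_0[F,a_1]\cdots[F,a_p]$ satisfies
\begin{equation}\label{cond}
T+FTF=\Gamma F[F,a_0][F,a_1]\cdots[F,a_p]\in\LL^1 .
\end{equation}
The \emph{Chern character} of $F$ is
\[
Ch_F(a_0,\dots,a_p)=\tfrac12\lambda_p\,\tau(T+FTF).
\]
Here $\lambda_p$ is Connes' normalising constant, whose value plays no role. The
Chern character $Ch_{F_\D}$ of the pre-Fredholm module $F_\D=\D\Lambda^{-1}$ is
computed, as in \cite[Section 2.2]{CPRS}, from $F_m$, or from $\D|\D|^{-1}$ when
$\D$ is invertible. Our proof applies to every phase, so the choice will not
matter.

We can now state the integration by parts formula. Empty products are equal
to $1$.

\begin{lemma}\label{parts}
Let $F$ be a phase, $c$ a Hochschild $p$-cycle, $g\in\Lambda^{-1}\LL^1$ and
$1\leq i\leq p$. Write $U=\Gamma a_0[F,a_1]\cdots[F,a_{i-1}]$. Then for $X=F$
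and for $X=\D$,
\[
\sum\tau\big(U[X,a_i][\D,a_{i+1}]\cdots[\D,a_p]\,g\big)
=(-1)^{p-i+1}\sum\tau\big(UX[\D,a_i]\cdots[\D,a_{p-1}][g,a_p]\big).
\]
\end{lemma}

\begin{proof}
If $T\in\dom\delta$ then $T\Lambda^{-1}=\Lambda^{-1}(T+\delta(T)\Lambda^{-1})$.
So $\Lambda^{-1}\LL^1$ is stable under left multiplication by $a$ and $[\D,a]$.
It is also stable under right multiplication by $\NN$, and $X$ maps it into
$\LL^1$. Hence all the products below are everywhere defined and trace class.

Put $\theta(a_0,\dots,a_{p-1})=\tau(UX[\D,a_i]\cdots[\D,a_{p-1}]\,g)$, and
abbreviate
\[
P=[\D,a_{i+1}]\cdots[\D,a_p],\qquad Q=[\D,a_i]\cdots[\D,a_{p-1}].
\]
By \eqref{leibniz} for $d=[F,\cdot]$, the terms of $(b\theta)(a_0,\dots,a_p)$
with $0\leq k<i$ add up to $(-1)^{i-1}\tau(Ua_iXPg)$. By \eqref{leibniz} for
$d=[\D,\cdot]$, the terms with $i\leq k<p$ add up to
\[
(-1)^i\tau(UXa_iPg)+(-1)^{p-1}\tau(UXQa_pg).
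\]
The last term is $(-1)^p\tau(UXQga_p)$, by cyclicity. Thus
\[
(b\theta)(a_0,\dots,a_p)=(-1)^i\tau(U[X,a_i]Pg)+(-1)^p\tau(UXQ[g,a_p]),
\]
and the lemma is the statement $\la b\theta,c\ra=0$.
\end{proof}

\subsection{The Dixmier Trace and Cutoffs}\label{dixmier}

A \emph{Dixmier functional} is a dilation invariant state $\omega$ on
$L^\infty(0,\infty)$ which agrees with the limit at infinity whenever that limit
exists. This includes the functionals of \cite{CPRS}, which are obtained by
composing with the Ces\`aro mean. The formula
\[
\tau_\omega(T)=\wlim\frac{\sigma_u(T)}{\log u},\qquad
0\leq T\in\LL^{(1,\infty)},
\]
extends to a positive linear functional on $\LL^{(1,\infty)}$, the Dixmier
trace. It vanishes on $\LL^1$, and $\tau_\omega(AT)=\tau_\omega(TA)$ for
$A\in\NN$; see \cite{C,BF,LSZ}.

\begin{lemma}\label{cutoff}
Let $0\leq V\in\LL^{(1,\infty)}$ and $A\in\NN$. Let
$\kappa:[0,\infty)\to[0,1]$ be continuous and increasing, with
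$\kappa(y)\leq Cy$ and $1-\kappa(y)\leq C/y$. If
\[
\lim_{R\to\infty}\frac{\tau(AV\kappa(RV))}{\log R}=z,
\]
then $\tau_\omega(AV)=z$ for every Dixmier functional $\omega$.
\end{lemma}

\begin{proof}
Write $\mu_s=\mu_s(V)$. We first check that
\[
\rho(u):=\frac{u}{\log^2u}\int_u^\infty\mu_s^2\,ds,\qquad u\geq3,
\]
is bounded and has $\omega$-limit zero. (This is obvious if $\mu_s=O(1/s)$.)
Split the integral at $Mu$, where $M>1$. By \eqref{decay},
\[
\rho(u)\leq C\,\frac{\sigma_{Mu}(V)-\sigma_u(V)}{\log u}
+\frac CM\,\frac{\log^2(Mu)}{\log^2u},
\]
with $C$ independent of $M$. The first term has $\omega$-limit zero by dilation
invariance, and the second tends to $C/M$. Now let $M\to\infty$.

Fix $\varepsilon>0$ and set $R=u/(\varepsilon\log u)$, so that
$\log R\sim\log u$. For $0\leq B\leq1$ in $\NN$ put $S=V^{1/2}BV^{1/2}$, so that
$0\leq S\leq V$. Then
\[
0\leq\tau(BV\kappa(RV))=\tau(S\kappa(RV))
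\leq\int_0^\infty\mu_s(S)\kappa(R\mu_s)\,ds
\leq\sigma_u(S)+\frac C\varepsilon\,\rho(u)\log u,
\]
where we used $\kappa\leq1$ for $s\leq u$ and $\kappa(y)\leq Cy$ for $s>u$.
Hence
\[
\ell(B)=\wlim\frac{\tau(BV\kappa(RV))}{\log u}
\]
defines a linear functional on $\NN$, and for $0\leq B\leq1$ we have
\[
\ell(B)\leq\tau_\omega(S)=\tau_\omega(B^{1/2}VB^{1/2})=\tau_\omega(BV).
\]
On the other hand,
\[
\tau(V\kappa(RV))\geq\int_0^u\mu_s\,\kappa(R\mu_s)\,ds
\geq\sigma_u(V)-\frac{Cu}R=\sigma_u(V)-C\varepsilon\log u .
\]
So $B\mapsto\tau_\omega(BV)-\ell(B)$ is a positive functional whose value at
$1$, and therefore whose norm, is at most $C\varepsilon$. As $\ell(A)=z$, we get
$|\tau_\omega(AV)-z|\leq C\varepsilon\|A\|$ for every $\varepsilon>0$.
\end{proof}

\section{The Character Formula}\label{MR}

\subsection{The Main Result}\label{statement}

\begin{theorem}\label{main}
Let $p\geq1$ be an integer, let $(\A,\HH,\D)$ be a $QC^1$
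$(p,\infty)$-summable semifinite spectral triple, and let $\omega$ be any
Dixmier functional.
\begin{enumerate}
\item[1)] The functional
\[
\phi_\omega(a_0,\dots,a_p)=\lambda_p\,
\tau_\omega\big(\Gamma a_0[\D,a_1]\cdots[\D,a_p](1+\D^2)^{-p/2}\big)
\]
is a Hochschild cocycle.
\item[2)] Every Hochschild $p$-cycle $c$ satisfies
$\la\phi_\omega,c\ra=\la Ch_{F_\D},c\ra$. More precisely,
$\la\phi_\omega,c\ra=\la Ch_F,c\ra$ for every phase $F$ of the triple or of its
double.
\end{enumerate}
\end{theorem}

The main theorem of \cite{CPRS} is this statement for $QC^{\max\{2,p-2\}}$
triples. The two corollaries drawn there follow under the present hypotheses.

\begin{corollary}
For every Hochschild $p$-cycle, the operator
$\sum\Gamma a_0[\D,a_1]\cdots[\D,a_p]\Lambda^{-p}$ is measurable; that is, its
Dixmier trace is independent of $\omega$.
\end{corollary}

\begin{corollary}
If $\la Ch_{F_\D},c\ra\neq0$ for some Hochschild $p$-cycle $c$, then
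$\tau_\omega(\Lambda^{-p})>0$ for every $\omega$.
\end{corollary}

The first holds because $Ch_{F_\D}$ does not involve $\omega$. The second holds
because the positive functional $A\mapsto\tau_\omega(A\Lambda^{-p})$ has norm
$\tau_\omega(\Lambda^{-p})$.

The first part of the theorem is standard, and we prove it at once.

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
By \eqref{leibniz} and the trace property,
\[
(b\phi_\omega)(a_0,\dots,a_{p+1})=(-1)^p\lambda_p\,
\tau_\omega\big(\Gamma a_0[\D,a_1]\cdots[\D,a_p]\,[a_{p+1},\Lambda^{-p}]\big).
\]
This vanishes, since
$[a,\Lambda^{-p}]=\sum_{k=1}^p\Lambda^{-k}\delta(a)\Lambda^{-(p+1-k)}$ is trace
class by \eqref{summ}.
\end{proof}

Passing to the double does not change $\phi_\omega$, because $\A$ acts as zero
on the second summand. So in proving part 2) we may assume that $F$ is a phase
of $(\A,\HH,\D)$ itself. No further reduction is needed for non-invertible $\D$.

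\subsection{Relation to Earlier Proofs}\label{earlier}

The formula is due to Connes \cite[IV.2.$\gamma$, Theorem 8]{C}, whose proof is
presented in \cite[Section 10.4]{GVF}. Benameur and Fack \cite{BF} extended it
to semifinite algebras for invertible $\D$, and \cite{CPRS} took up $p=1$ and
non-invertible $\D$. Carey, Rennie, Sukochev and Zanin \cite{CRSZ} noted a gap
in \cite{CPRS} for $p=1$ and gave a streamlined proof. It is written for smooth
type I triples, with the remark that it carries over to the setting of
\cite{CPRS}. Sukochev and Zanin \cite{SZ} corrected its treatment of even
triples with $\ker\D\neq0$, and extended the formula to non-unital triples; see
also the monograph \cite{LMSZ}. The papers \cite{CRSZ,SZ} also cover arbitrary
normalised traces on the weak trace ideal. We consider neither those traces nor
non-compact resolvents.

The proofs in \cite{GVF,CPRS,CRSZ,SZ} share a cohomological core. Each
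$[\D,a_k]$ is split into a part involving $[F,a_k]$ and a part involving
$[|\D|,a_k]$, which produces $2^p$ terms. Several families of coboundaries are
then constructed, to show that $p$ of these terms agree and the others vanish.
Separate commutator estimates link the surviving term to the Chern character.
A second route, taken by Higson \cite{Hig} and by Carey and Rennie \cite{CR},
deduces a residue form of the formula for smooth triples from the cocycles
behind the local index theorem. The note \cite{CR} is brief because it quotes
that theory.

The proof below differs from these as follows.

1) The $2^p$ terms and their coboundaries do not appear. They are replaced by
one step, Proposition \ref{step}, repeated $p$ times. The auxiliary functionals
of the classical proof are not needed either.

2) The commutator estimates reduce to the resolvent identity and H\"older's
inequality. No Fourier transforms, interpolation, Lorentz duality or heat kernel
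theorems are used, and $p=1$ is not a special case.

3) The off-diagonal term in $F_m$ is absorbed into an error that is present
anyway. This takes the place of the computation with the periodicity operator in
the appendix of \cite{CPRS}.

Several ingredients are borrowed. The case $i=p$, $X=F$ of Lemma \ref{parts},
combined with Lemma \ref{start}, is the opening move of Connes' proof, and
similar coboundaries containing a cutoff occur in \cite{CRSZ,SZ}. Some
approximate chain rule like Lemma \ref{chain} is used in all the classical
proofs. The operators $F_m$ are taken from \cite{C,CPRS}. Lemma \ref{cutoff} is
a variant of the measurability criterion of \cite{CRSZ}, which is deduced there
from \cite[Chapter 8]{LSZ}; we have proved it directly by a standard positivity
argument. What is new, to our knowledge, is the exchange of one commutator at a
time along the sequence of cutoffs \eqref{recursion}.

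\subsection{A Chain Rule for Resolvents}

For $t>0$ put $r=(1+t\Lambda)^{-1}$. Then $0\leq r\leq1$ and $t\Lambda r=1-r$.
Also $tr\leq t$ and $tr\leq\Lambda^{-1}$, so by \eqref{summ}
\begin{equation}\label{small}
\|tr\|_{p+1}^{p+1}\leq t^{1/2}\,\tau(\Lambda^{-p-1/2})=O(t^{1/2}).
\end{equation}
For $T\in\dom\delta$ we have $[r,T]=-t\,r\delta(T)r$, and so
\begin{equation}\label{power}
[r^n,T]=-t\sum_{k=1}^nr^k\delta(T)r^{n+1-k}.
\end{equation}
Let $\FF$ be the linear span of the functions $(1+x)^{-n}$ with $n\geq p+2$ an
integer. If $f\in\FF$ then $f(t\Lambda)\in\Lambda^{-1}\LL^1$, since
$r^{p+1}\in\LL^1$. In what follows, constants $C$ do not depend on $t$.

\begin{lemma}\label{chain}
Let $f\in\FF$, $a\in\A$, $1\leq j\leq p$ and $q=(p+1)/(j+1)$. Define $\Delta_f$
by
\[
[f(t\Lambda),a]=tf'(t\Lambda)\delta(a)+\Delta_f .
\]
Then
\[
\|[f(t\Lambda),a]\|_q\leq Ct\,\|r\|_{p+1}^{j+1},\qquad
\|\Delta_f\|_q+\|t\Lambda\Delta_f\|_q
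\leq Ct\,\|[r,\delta(a)]\|\,\|r\|_{p+1}^{j+1}.
\]
\end{lemma}

\begin{proof}
We may assume $f(x)=(1+x)^{-n}$, so that $f(t\Lambda)=r^n$ and
$f'(t\Lambda)=-nr^{n+1}$. By \eqref{power},
\[
\Delta_f=t\sum_{k=1}^nr^k[r^{n+1-k},\delta(a)]
=t\sum_{k=1}^nk\,r^k[r,\delta(a)]r^{n-k}.
\]
Multiplying on the left by $t\Lambda$ turns one factor $r$ into $1-r$. So each
term of $[r^n,a]$, $\Delta_f$ and $t\Lambda\Delta_f$ contains at least
$n-1\geq j+1$ factors $r$. Apply H\"older's inequality, estimating $j+1$ of
these in $\LL^{p+1}$ and all other factors in the operator norm.
\end{proof}

\subsection{From $F$ to $\D$, One Commutator at a Time}

For $0\leq j\leq p$ define
\[
f_j(x)=\gamma\int_x^\infty\frac{y^{p-j}}{(1+y)^{2p+3}}\,dy,
\]
where $\gamma>0$ is chosen so that $f_0(0)=1$. Expanding $y^{p-j}$ in powers of
$1+y$ shows that $f_j\in\FF$. By construction,
\begin{equation}\label{recursion}
f_{j-1}'(x)=x\,f_j'(x),\qquad 1\leq j\leq p.
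\end{equation}
Fix a phase $F$ and a Hochschild $p$-cycle
$c=\sum a_0\otimes\cdots\otimes a_p$, and set
\[
A_j=\sum\Gamma a_0[F,a_1]\cdots[F,a_{p-j}]\,[\D,a_{p-j+1}]\cdots[\D,a_p],
\qquad \Psi_j(t)=t^j\,\tau\big(A_jf_j(t\Lambda)\big).
\]
Thus $A_0$ involves only $F$, and $A_p$ involves only $\D$. Put
$z=\lambda_p^{-1}\la Ch_F,c\ra$.

\begin{lemma}\label{start}
$\Psi_0(t)\to z$ as $t\to0$.
\end{lemma}

\begin{proof}
Since $F$ commutes with $f_0(t\Lambda)$ and $F^2=1$, we have
\[
\Psi_0(t)=\tfrac12\tau\big((A_0+FA_0F)f_0(t\Lambda)\big).
\]
The operator $A_0+FA_0F$ is trace class by \eqref{cond}. The operators
$f_0(t\Lambda)$ are uniformly bounded and tend strongly to $1$. So the limit is
$\frac12\tau(A_0+FA_0F)=z$.
\end{proof}

\begin{proposition}\label{step}
For $1\leq j\leq p$, $\Psi_j(t)-\Psi_{j-1}(t)\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
The products defining $A_j$ and $A_{j-1}$ differ only in position $i=p-j+1$.
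Apply Lemma \ref{parts} in this position: to $\Psi_j$ with $X=\D$, and to
$\Psi_{j-1}$ with $X=F$. Writing
\[
U=\Gamma a_0[F,a_1]\cdots[F,a_{p-j}],\qquad
Q=[\D,a_{p-j+1}]\cdots[\D,a_{p-1}],\qquad a=a_p,
\]
we obtain
\[
\Psi_j(t)-\Psi_{j-1}(t)=(-1)^jt^{j-1}\sum\tau(UZ),\qquad
Z=t\D Q[f_j(t\Lambda),a]-FQ[f_{j-1}(t\Lambda),a].
\]
Now $Q\in\dom\delta$ and $\D=F\Lambda+E$. So on $\dom\D$ we have
$\D Q=FQ\Lambda+Q'$, where $Q'=F\delta(Q)+EQ\in\NN$ does not depend on $t$.
Therefore
\begin{align*}
Z&=FQ\big(t\Lambda[f_j(t\Lambda),a]-[f_{j-1}(t\Lambda),a]\big)
+tQ'[f_j(t\Lambda),a]\\
&=FQ\big(t\Lambda\Delta_{f_j}-\Delta_{f_{j-1}}\big)+tQ'[f_j(t\Lambda),a].
\end{align*}
In the second line the leading terms of the two commutators have cancelled,
because $t\Lambda f_j'(t\Lambda)=f_{j-1}'(t\Lambda)$ by \eqref{recursion}.

By \eqref{Fa}, $U\in\LL^{(p+1)/(p-j)}$, and this exponent is conjugate to
$q=(p+1)/(j+1)$. Lemma \ref{chain} now gives
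\begin{equation}\label{error}
t^{j-1}|\tau(UZ)|\leq Ct^{j-1}\|Z\|_q
\leq C\big(1+t^{-1}\|[r,\delta(a)]\|\big)\,\|tr\|_{p+1}^{j+1}.
\end{equation}
The last factor is bounded by a constant times a positive power of $t$, by
\eqref{small}. If the triple is $QC^2$ then
$t^{-1}\|[r,\delta(a)]\|\leq\|\delta^2(a)\|$, and the proof is complete. If it
is only $QC^1$ then $t^{-1}\|[r,\delta(a)]\|=O(\log(1/t))$ by Lemma \ref{one}
in the Appendix, and the same conclusion follows.
\end{proof}

\subsection{Identification with the Dixmier Trace}

\begin{proof}[Proof of Theorem \ref{main}, part 2)]
By Lemma \ref{start} and Proposition \ref{step},
\begin{equation}\label{limit}
\Psi_p(t)=t^p\,\tau\big(A_pf_p(t\Lambda)\big)\longrightarrow z
\qquad\text{as }t\to0 .
\end{equation}
It remains to average over $t$. Here $f_p$ is a positive multiple of
$(1+x)^{-2p-2}$, and \eqref{recursion} gives
\[
\int_0^\infty px^{p-1}f_p(x)\,dx=-\int_0^\infty x^pf_p'(x)\,dx=f_0(0)=1.
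\]
Hence the function
\[
\kappa(y)=\int_{y^{-1/p}}^\infty px^{p-1}f_p(x)\,dx,\qquad\kappa(0)=0,
\]
is continuous and increases from $0$ to $1$. The bounds
$f_p(x)\leq f_p(0)x^{-2p}$ and $f_p(x)\leq f_p(0)$ give $\kappa(y)\leq f_p(0)y$
and $1-\kappa(y)\leq f_p(0)/y$ respectively.

Put $V=\Lambda^{-p}$. By the functional calculus,
\[
V\kappa(RV)=\int_{R^{-1/p}}^\infty pt^{p-1}f_p(t\Lambda)\,dt .
\]
The integral converges in trace norm, since
$\|f_p(t\Lambda)\|_1\leq Ct^{-2p-2}$. So \eqref{limit} yields
\[
\tau\big(A_pV\kappa(RV)\big)=p\int_{R^{-1/p}}^\infty\Psi_p(t)\,\frac{dt}t
=z\log R+o(\log R),\qquad R\to\infty.
\]
By Lemma \ref{cutoff}, $\tau_\omega(A_pV)=z$ for every $\omega$. Multiplying by
$\lambda_p$ gives $\la\phi_\omega,c\ra=\la Ch_F,c\ra$.
\end{proof}

\section{Appendix}

The following estimate removes the second derivative from the proof of
Proposition \ref{step}. It is not needed under the hypotheses of \cite{CPRS}.

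\begin{lemma}\label{one}
If the triple is $QC^1$, then for $a\in\A$ and $0<t\leq1$,
\[
\|[r,\delta(a)]\|\leq\frac4\pi\,\|\delta([\D,a])\|\;t\,\big(1+\log(1/t)\big).
\]
\end{lemma}

\begin{proof}
For $v>0$ let $G_\pm=(\D\pm iv)^{-1}$. Applying $\delta$ to the identity
$[G_\pm,a]=-G_\pm[\D,a]G_\pm$ gives
$[G_\pm,\delta(a)]=-G_\pm\delta([\D,a])G_\pm$. As $(v^2+\D^2)^{-1}=G_+G_-$, it
follows that
\[
\|[(v^2+\D^2)^{-1},\delta(a)]\|\leq2v^{-3}\|\delta([\D,a])\| .
\]
By partial fractions and the functional calculus,
\[
r=\frac2\pi\int_0^\infty\frac{y^2}{1+y^2}\,(y^2+t^2\Lambda^2)^{-1}\,dy .
\]
Here $y^2+t^2\Lambda^2=t^2(v^2+\D^2)$ with $v=(t^2+y^2)^{1/2}/t$. Therefore
\[
\|[r,\delta(a)]\|\leq\frac4\pi\,\|\delta([\D,a])\|\;t
\int_0^\infty\frac{y^2\,dy}{(1+y^2)(t^2+y^2)^{3/2}} .
\]
Splitting the integral at $t$ and at $1$ bounds it by
$\frac13+\log(1/t)+\frac12$.
\end{proof}

\begin{remark}
Suppose that $p$ and the triple have opposite parities, so that
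$\Gamma F=(-1)^pF\Gamma$. Then \eqref{cond} fails. The only natural reading of
the Chern character in degree $p$ is
$\frac12\lambda_p\tau(\Gamma F[F,a_0]\cdots[F,a_p])$, and conjugation by $F$
shows that this is zero. For a $QC^2$ triple we also have
$\la\phi_\omega,c\ra=0$ for every cycle $c$, so the formula remains true.

Parity entered the proof only through Lemma \ref{start}, so it suffices to check
that $\Psi_0(t)\to0$. Put $U=\Gamma a_0[F,a_1]\cdots[F,a_{p-1}]$ and
$Y=[f_0(t\Lambda),a_p]$. Lemma \ref{parts} gives $\Psi_0(t)=-\sum\tau(UFY)$, and
\[
2\tau(UFY)=\tau\big((UF+FU)Y\big)+\tau\big(U[F,Y]\big).
\]
In the first term,
$UF+FU=\Gamma F[F,a_0]\cdots[F,a_{p-1}]F\in\LL^{(p+1)/p}$, while
$\|Y\|_{p+1}\leq C\|tr\|_{p+1}$ by \eqref{power}. In the second,
$U\in\LL^{(p+1)/(p-1)}$ and $[F,Y]=[f_0(t\Lambda),[F,a_p]]$. Applying $\delta$
to \eqref{Fa} shows that $\delta([F,a_p])\in\LL^{p+1}$, so \eqref{power} gives
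$\|[F,Y]\|_{(p+1)/2}\leq C\|tr\|_{p+1}$. Both terms tend to zero by
\eqref{small}.
\end{remark}

\end{document}
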